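\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\def\pf{\noindent {\bf Proof~~}}
\def\endpf{\hfill\rule{2mm}{2mm}\par\bigskip}

\title{Every longest circuit of a $k$-connected graph has at least $(\frac12-o(1))k^2$ chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xingzhi Zhan conjectured that a longest path between two given vertices of a $k$-connected graph contains $k-1$ vertices with no neighbour outside the path. We prove that it contains $(1-o(1))k$ vertices with fewer than $k^{2/3}$ neighbours outside. It follows that the least possible number of chords of such a path, or of a longest circuit, is $(\frac12+o(1))k^2$, as the conjecture predicts.
\end{abstract}

A vertex of a path $P$ is {\em $P$-bound} if all its neighbours lie on $P$. The following conjecture was proposed in~\cite{Zhan} and given its present form in~\cite{DZ}:

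\begin{conjecture}[Zhan]\label{conj}
Let $x,y$ be distinct vertices of a $k$-connected graph, $k\geq 3$. Every longest $(x,y)$-path $P$ contains at least $k-1$ $P$-bound vertices.
\end{conjecture}

Li and Liu proved the case $k=2$ of the original conjecture for cubic graphs~\cite{LL}, and they also treated fork-free graphs~\cite{LL2}. Du and Zhan showed that the case $k=2$ is false in general~\cite{DZ}.

Conjecture~\ref{conj} would give about $k^2/2$ chords in every longest circuit, and in every longest circuit through a prescribed edge. For $3$-connected graphs, the existence of a single chord is a conjecture of Thomassen in the first case and of Gu, Jia and Wu~\cite{GJW} in the second. Every longest circuit of a $3$-connected graph is known to have a chord if the graph is cubic~\cite{Tho97} (it then has two~\cite{LL}), has no $K_{3,3}$ minor~\cite{Bir}, or has minimum degree at least a suitable constant times the square root of its order~\cite{Har}. With minimum degree four, {\em some} longest circuit has a chord~\cite{Tho18}, also when an edge is prescribed~\cite{WZ}. None of these results bounds the number of chords in terms of the connectivity.

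\medskip

Graphs are finite and simple, and a circuit is a connected $2$-regular graph. Our main result assumes nothing but connectivity:

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $k_0$ with the following property. Let $G$ be $k$-connected, $k\geq k_0$, and let $C$ be longest among the circuits containing a given edge $e$. Then at least $(1-\varepsilon)k$ vertices of $C$ have fewer than $k^{2/3}$ neighbours outside $C$.
\end{theorem}

Each of these vertices is incident with more than $k-k^{2/3}-2$ chords. A longest circuit is longest through any of its edges, and a longest $(x,y)$-path yields a longest circuit through $xy$ in $G+xy$. Since the complete graph on $k+1$ vertices gives a matching upper bound, we obtain:

\begin{corollary}\label{cor}
The minimum number of chords of a longest circuit in a $k$-connected graph is $(\frac12+o(1))k^2$. The same holds for longest circuits through a prescribed edge and for longest paths with prescribed ends.
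\end{corollary}

In particular, the conjecture of Gu, Jia and Wu holds for all sufficiently connected graphs. Conjecture~\ref{conj} itself remains open: we lose $o(k)$ vertices, and those we find may have a few neighbours outside.

Birmel\'e~\cite{Bir} looks at the attachments of the components of $G-V(C)$, and observes that rerouting $C$ through one or two components at consecutive attachments gains a vertex in each. Lemma~\ref{count} below concerns a similar exchange for any number of components. Birmel\'e forces an exchange by an extremal choice and an excluded minor. We force it by parity, following Thomassen's use~\cite{Tho97,Tho18} of Thomason's lollipop method~\cite{Thom} with an independent set of vertices that may be omitted. That method gives a second circuit which is at least as long as $C$. The new steps are a summation over many subgraphs, in which the circuits of equal length cancel, and Lemma~\ref{chords}, which deals with the vertices having few neighbours outside.

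We use the following two theorems.

\begin{theorem}[Cameron and Thomassen~\cite{CT}]\label{parity}
In a graph having a vertex of odd degree, the number of circuits that contain a given edge and all the vertices of odd degree is even.
\end{theorem}

\begin{theorem}[Thomassen~\cite{Tho97}; see also~\cite{LL}]\label{second}
Let $C$ be a Hamiltonian circuit of a graph, and let $A$ be a nonempty set of vertices, no two consecutive on $C$. Suppose that every end of a component of $C-A$ is joined to $A$ by a chord. Then there is a Hamiltonian circuit $C'$ such that $C'-A=C-A$ and some vertex of $A$ is incident with exactly one edge common to $C$ and $C'$.
\end{theorem}

We also need three standard facts.
\begin{itemize}
\item Disjoint sets of at least $2\Delta$ vertices, in a graph of maximum degree at most $\Delta$, have an independent transversal (Haxell~\cite{Hax}).
\item Finitely many events of probability at most $p$, each mutually independent of all but at most $d\geq1$ of the others, can all be avoided if $4pd\leq 1$ (the local lemma~\cite{EL}).
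\item For fixed $t$, a bipartite graph on $n$ vertices with no $K_{t,t}$ has $o(n^2)$ edges~\cite{KST}.
\end{itemize}

\medskip

\noindent {\bf Proof of Theorem~\ref{main} :}

Fix $\varepsilon<1$ and let $k$ be large. Let $B$ be the set of vertices of $C$ with fewer than $k^{2/3}$ neighbours outside $C$, and suppose that $|B|<(1-\varepsilon)k$.

Orient $C$ and write $z^+$ for the successor of $z$. All distances are measured along $C$. A subset of $V(C)$ is {\em sparse} if its vertices are pairwise at distance at least $3$. For $S\subseteq V(C)$, let $\partial S$ be the set of vertices at distance exactly $1$ from some vertex of $S$. This set may meet $S$.

Let $G^*$ be the simple graph obtained by contracting each component of $G-V(C)$ to an {\em outer vertex}. The edges at outer vertices are {\em outer edges}. An outer edge is {\em double} if it comes from at least two edges of $G$. Thus a vertex of $V(C)\setminus B$ is incident with a double edge or has at least $k^{2/3}$ outer neighbours.

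\begin{lemma}\label{easy}
\begin{description}
\item[i)] A circuit of $G^*$ through $e$ is no longer than $C$. It is shorter if it contains a double edge.
\item[ii)] Every outer vertex has at least $\varepsilon k-1$ neighbours $z$ with $z,z^+\notin B$.
\item[iii)] Let $R$ be a nonempty sparse set containing no end of $e$, and let $u_r$, $r\in R$, be distinct outer vertices with $u_r$ adjacent to $r$. Then some vertex of $\partial R$ is adjacent to no $u_r$.
\end{description}
\end{lemma}

\pf
\begin{description}
\item[i)] Replace each outer vertex of the circuit by a path in its component. If a double edge is used there, this path can be chosen with distinct ends.

\item[ii)] By i), no two neighbours of an outer vertex are consecutive on $C$, except possibly the ends of $e$. Its neighbourhood is therefore not all of $V(C)$, so it separates $G$ and has at least $k$ vertices. The pairs $\{z,z^+\}$ with $z^+\in B$ contain at most $|B|+1$ of them.

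\item[iii)] Suppose not. For each $z\in\partial R$, add to $C$ an edge $zr$ such that $z$ is adjacent to $u_r$. As in ii), $z$ and $r$ are not consecutive. Take $C'$ from Theorem~\ref{second} with $A=R$. It contains $e$. If $C'$ has one added edge at $r$, subdivide this edge by $u_r$. If it has two, replace $r$ by $u_r$. The first case occurs at least once, which contradicts i).
\end{description}
\endpf

For a circuit $D$ of $G^*$, a {\em gap} is an edge of $C$ which is not in $D$ but has both ends on $D$. The word {\em chord} always refers to $C$.

\begin{lemma}\label{count}
Let $X$ and $Q$ be sparse sets with $Q\cap(X\cup\partial X)=\emptyset$. Let $D$ be a circuit of $G^*$ through $e$ such that $R=V(C)\setminus V(D)$ is contained in $X$ and every chord in $D$ has an end in $Q$.
\begin{description}
\item[i)] $D$ has exactly $|R|$ outer vertices and no double edge. Every gap, and every chord in $D$, has exactly one end in $Q$.
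\item[ii)] Suppose moreover that no chord in $D$ has an end in $\partial R$. Then the end outside $Q$ of every gap is incident with a chord in $D$. Also, $D$ has one outer edge at each vertex of $\partial R$, and no other outer edge.
\end{description}
\end{lemma}

\pf
Let $D$ have $i$ outer vertices, $c$ chords and $g$ gaps. At a vertex common to $C$ and $D$, there are as many edges of $E(D)\setminus E(C)$ as of $E(C)\setminus E(D)$. Summing gives $2i+2c=2g+2|R|$, so
$$|V(D)|-|V(C)|=i-|R|=g-c.$$
Every edge of $E(C)\setminus E(D)$ at a vertex of $Q$ is a gap, and no gap has both ends in $Q$. Summing over $Q$ alone therefore gives $g\geq c$. By Lemma~\ref{easy}~i), equality holds. This proves i), and shows that $D$ has no outer edge at $Q$.

For ii), let $W$ be the set of ends outside $Q$ of the chords in $D$. As $W\cap\partial R=\emptyset$, at least $c=g$ gaps meet $W$. Hence all gaps meet $W$, and $D$ has no outer edge at $W$. Among the other vertices of $D$ on $C$ outside $Q$, those of $\partial R$ lose one edge of $C$ and the rest lose none.
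\endpf

The vertices of $B$ will be given odd degree by means of chords. Put $\tau=\lceil\varepsilon k/4\rceil$.

\begin{lemma}\label{chords}
There are a sparse set $Q_0$ of at most six vertices and a family $\mathcal S$ of at most $2k$ subsets of $V(C)$, each of size $\tau$, with the following property. For every sparse $Q\supseteq Q_0$ meeting all members of $\mathcal S$, there is a set $M$ of chords such that:
\begin{description}
\item[i)] each chord of $M$ joins a vertex of $B$ to a vertex of $Q$;
\item[ii)] each vertex of $B$ is incident with an odd number of chords of $M$;
\item[iii)] $C$ is the only Hamiltonian circuit of $C\cup M$ through $e$.
\end{description}
\end{lemma}

\pf
Each $w\in B$ has more than $k-k^{2/3}$ neighbours on $C$. Choose a set $S'_w$ of $\tau$ vertices outside $B$ that are joined to $w$ by chords.

Start with $B'=B$. As long as some $w\in B'$ has $\tau$ neighbours in $V(C)\setminus\partial B'$, let $S_w$ consist of $\tau$ such neighbours and delete $w$ from $B'$. They are joined to $w$ by chords. If $B'$ becomes empty, put $Q_0=\emptyset$.

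Otherwise, consider the final set $B'$. For $j=1,2$, let $N_j$ be the set of vertices of $C$ having exactly $j$ vertices of $B'$ at distance $1$. Put $n=|N_1|$, so that $n\leq 2k$ and $|N_2|=|B'|-n/2$. The number of chords from any $w\in B'$ to $N_1$ is at least
\begin{equation}\label{half}
k-k^{2/3}-2-\tau-|N_2|\ \geq\ n/2+\tau .
\end{equation}
For $z\in N_1$, let $\bar z$ be the vertex of $B'$ next to $z$ on $C$. Define a loopless digraph on $N_1$ with an arc $z\to z'$ whenever $\bar z z'$ is a chord. By~(\ref{half}), all outdegrees are at least $n/2+\tau$. Hence at least $2\tau$ vertices have indegree at least $n/2$, and each of them is joined in both directions to at least $\tau$ vertices. By~\cite{KST}, there are two sets of $100$ vertices, completely joined in both directions, such that all vertices of the first have indegree at least $n/2$.

In each set keep $50$ vertices $z$ such that the vertices $\bar z$ are all predecessors or all successors. Then greedily keep five in each set so that the ten form a sparse set. Comparing the third vertices of the two sets along $C$, we find $a_1,a_2,a_3$ in the first and $b_1,b_2,b_3$ in the second which occur in this cyclic order. These six vertices form $Q_0$.

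Deleting the edges $z\bar z$, $z\in Q_0$, cuts $C$ into six paths. One has ends $a$ and $\overline{a'}$, where $\{a,a'\}=\{a_1,a_2\}$. Another has ends $b$ and $\overline{b'}$, where $\{b,b'\}=\{b_1,b_2\}$. Let $\sigma$ be the cyclic permutation
$$a'\to b\to a_3\to b'\to a\to b_3\to a'.$$
Replacing the six edges $z\bar z$ by the six chords $\bar z\sigma(z)$ does not give a circuit, since the two paths just described close up by themselves. Finally, let $U$ be the set of inneighbours of $a_1$. Since $|U|\geq n/2$, by~(\ref{half}) each $w\in B'$ is joined by chords to a set $S_w\subseteq U$ of size $\tau$.

In both cases, let $\mathcal S$ consist of the sets $S_w$ and $S'_w$. Given $Q$, put in $M$ one chord $wq(w)$ for each $w\in B\setminus Q$, using the first rule that applies:
\begin{itemize}
\item if $w=\bar z$ with $z\in Q_0$, then $q(w)=\sigma(z)$;
\item if $w\in B'$ and $wa_1$ is a chord, then $q(w)=a_1$;
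\item otherwise $q(w)$ is any vertex of $Q\cap S_w$.
\end{itemize}
For each $w\in B\cap Q$ now incident with an even number of chords of $M$, add a chord from $w$ to $Q\cap S'_w$. Then i) and ii) hold.

Let $D$ be a Hamiltonian circuit of $C\cup M$ through $e$, and apply Lemma~\ref{count} with $X=\emptyset$. The chords in $D$ have the form $wq(w)$ with $w\notin Q$. Say that such a vertex $w$ {\em moves}. Every gap joins $Q$ to a vertex that moves, and if $w$ moves there is a gap at $q(w)$. If $w$ was deleted from $B'$, the other end of this gap was deleted before $w$. So no deleted vertex moves, and we may assume $B'\neq\emptyset$.

At $z\in Q\cap N_1$, the only possible gap is now $z\bar z$. Let $Q_1$ be the set of $z\in Q_0$ for which it is a gap. Exactly $|Q_1|$ chords of $D$ meet $Q_0$, one at each vertex of $Q_1$. They must be the chords $\bar z\sigma(z)$, $z\in Q_1$. Thus $\sigma(Q_1)=Q_1$, and $Q_1$ is empty or equal to $Q_0$.

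If a chord of $D$ met $z\in Q\setminus Q_0$, then $z\in U$ and $\bar z$ would move. As $Q$ is sparse, the second rule gives $q(\bar z)=a_1$, and this would be a further chord meeting $Q_0$. So $D$ is either $C$ or the result of the replacement above. The latter is not a circuit.
\endpf

We now build a rooted forest $F$ of outer edges, spanning the vertices of $G^*$ outside $B$, by giving a parent to every vertex other than the roots. The roots will be the only vertices of $C$ that a second circuit may omit. The first choices are as follows.

\begin{itemize}
\item {\em Special anchors.} Let $Z=\partial B\setminus B$. As long as possible, pick an outer vertex with at least $k^{3/5}$ neighbours in $Z$ that are adjacent to no vertex picked before. We get at most $2k^{2/5}$ {\em special anchors}. By Lemma~\ref{easy}~ii), we can greedily give each of them, $u$, a neighbour $s(u)$ with $s(u),s(u)^+\notin B$, at distance at least $3$ from $Q_0$ and from the previous choices.

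Let $X_0$ be the set of these neighbours and $X_0^+$ the set of their successors. If $y\in X_0^+$ is on a double edge, its parent is the other end of such an edge. Otherwise $y$ has at least $k^{2/3}$ outer neighbours, and we {\em reserve} one of them as its parent. We choose the reserved vertices distinct from one another and from the special anchors.

\item {\em Normal anchors.} Let $V'=V(C)\setminus(B\cup X_0\cup X_0^+)$. An outer edge with an end in $V'$ is {\em usable} if it is double or its outer end is not reserved. A vertex of $V'$ is {\em covered} as soon as a usable edge joins it to an anchor. The first such anchor is its {\em home}. As long as an outer vertex that is not an anchor has usable edges to at least $\sqrt k$ uncovered vertices of $V'\setminus Z$, make it a {\em normal anchor} and call these vertices its {\em candidates}. Distinct normal anchors have disjoint sets of candidates.

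An outer vertex is {\em ordinary} if in the end it is neither an anchor nor reserved. It has fewer than $k^{3/5}+\sqrt k$ uncovered neighbours in $V'$, and hence at least $\varepsilon k/2$ covered neighbours.

\item {\em Uncovered vertices.} If an uncovered vertex of $V'$ is on a double edge, its parent is the other end of such an edge. This parent is not an anchor. Every other uncovered vertex of $V'$ has at least $k^{2/3}-2k^{2/5}>k^{3/5}+\sqrt k$ ordinary neighbours. By Hall's theorem, these vertices can be given distinct ordinary parents. We write $p(v)$ for the vertex matched to $v$ in this way, if there is one.

\item {\em Reserved vertices.} Let $v$ be reserved and not an anchor. Consider the uncovered vertices of $V'$ with a reserved parent. At most $2k^{2/5}\sqrt k$ of them lie outside $Z$, and fewer than $k^{3/5}$ are neighbours of $v$ in $Z$. So $v$ has a neighbour $t(v)\in V'$, at distance at least $3$ from $Q_0\cup X_0$, which is covered or has an ordinary parent. We take $t(v)$ as the parent of $v$.

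\item {\em Relays.} Take a maximal family of disjoint pairs of covered vertices, assigned to distinct ordinary vertices, subject to the following condition. If a pair is assigned to $v$, then $v$ is adjacent to both members, and the pair together with $p(v)$, when defined, is a sparse set. We call $v$ a {\em relay}, this set its {\em group}, and the two members of the pair {\em paired}. The groups are disjoint. By maximality, an ordinary vertex that is not a relay has at most $10$ unpaired covered neighbours.
\end{itemize}

Let $\Phi$ be the set of vertices at distance at most $2$ from $Q_0$, from $X_0$, from some $t(v)$ or from an end of $e$. Then $|\Phi|=O(k^{2/5})$.

\begin{lemma}\label{options}
There is a sparse set $Q\supseteq Q_0$ which meets all members of $\mathcal S$ and satisfies $Q\cap\Phi=Q_0$, and there is a choice of two candidates of each normal anchor, such that the set $O$ of chosen candidates has the following properties:
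\begin{description}
\item[i)] $O$ is sparse and disjoint from $\Phi\cup Q\cup\partial Q$;
\item[ii)] each group contains at most one vertex of $O\cup\partial O$.
\end{description}
\end{lemma}

\pf
Mark each vertex of $\bigcup\mathcal S$ independently with probability $k^{-1/2}$. Add to $Q_0$ the marked vertices outside $\Phi$ that have no other marked vertex within distance $2$, and call the result $Q$. A member of $\mathcal S$ has at least $\tau/10$ vertices outside $\Phi$ that are pairwise at distance at least $5$. They belong to $Q$ independently, each with probability at least $k^{-1/2}/2$. So $Q$ misses some member with probability at most $2k\exp(-\tau k^{-1/2}/20)=o(1)$.

For each normal anchor, fix a sparse set of $100$ candidates outside $\Phi$. The probability that more than $12$ of them are within distance $1$ of a marked vertex is $O(k^{-6})$. As $|\bigcup\mathcal S|\leq 2k^2$, it is zero for all but $6k^2$ anchors. We can thus fix $Q$ so that every normal anchor has $88$ candidates outside $\Phi\cup Q\cup\partial Q$. Split them into two sets of $44$.

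Join two of these candidates if they are at distance at most $2$, or if they are both within distance $1$ of the same group. The maximum degree is at most $4+3\cdot2\cdot3=22$. Let $O$ be an independent transversal, given by Haxell's theorem. Since groups are sparse, ii) holds.
\endpf

Fix $Q$ and $O$, and take $M$ from Lemma~\ref{chords}. If one of the two chosen candidates of a normal anchor $u$ has no paired vertex at distance $1$, call one such candidate {\em fixed}, denote it by $s(u)$, and discard the other. Otherwise call both {\em loose}; one of them will later become $s(u)$. The fixed and loose candidates are the {\em options}, and the two vertices next to an option on $C$ are its {\em flanks}. Flanks lie in $V'\setminus Q$, and a paired flank always belongs to a loose option.

The remaining parents are given by these rules:
\begin{itemize}
\item The vertices $s(u)$, for all anchors $u$, are the roots, and $s(u)$ is the parent of $u$.
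\item The parent of a paired flank is its relay. The parent of any other covered vertex that is not a root is its home.
\item The parent of a relay is a member of its pair outside $O\cup\partial O$.
\item The parent of any other ordinary vertex $v$ is a paired neighbour, which is not a flank if this is possible. If it is not possible, $v$ is {\em critical}.
\end{itemize}
These rules give a forest, however the loose options and the parents of the critical vertices are chosen. Indeed, parents precede their children in the following order: roots, anchors, covered vertices other than roots and paired flanks, relays, paired flanks, other ordinary vertices, uncovered vertices of $V'$ with an ordinary parent, reserved vertices that are not anchors, all other vertices.

To make the last choices, we measure how strongly a loose option can affect a critical vertex. For a covered flank $z$, let $\alpha(z)$ be the home of $z$ if $z$ is unpaired, and the home of its partner if $z$ is paired. Form a digraph on the options, with parallel arcs allowed, as follows. For each covered flank $z$ of an option $a$, add an arc from $a$ to the fixed option of $\alpha(z)$, if $\alpha(z)$ has one. Put
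$$\omega(a,r)=\sum_{W}2^{-\mathrm{length}(W)},$$
where $W$ runs over the directed walks from $a$ to $r$, including those of length zero. These numbers do not depend on the choices still to be made.

Let $S$ be a set of loose options. A critical vertex $v$ is {\em active for $S$} if $p(v)$ exists and is a flank of an option $r$ with $\sum_{a\in S}\omega(a,r)\geq\frac12$.

\begin{lemma}\label{order}
The remaining choices can be made so that every nonempty set $S$ of loose roots has a member none of whose flanks is the parent of a vertex active for $S$.
\end{lemma}

\pf
Start at an option $a$. Repeatedly pick one of the two flanks of the current option at random, follow the corresponding arc if there is one, and stop otherwise. The probability of stopping at a given uncovered flank of $r$ is $\omega(a,r)/2$. These probabilities sum to at most $1$, and the vertices $p(v)$ are distinct and uncovered. Hence at most $4|S|$ vertices are active for any set $S$ of loose options.

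A critical vertex has at least $\varepsilon k/2-10$ paired neighbours, all of them flanks of loose options. Let it {\em list} $13$ loose options, belonging to distinct anchors, each having one of these neighbours as a flank. By the bound just proved, we can successively number the loose options $a_1,a_2,\ldots$ so that $a_i$ is listed by at most $52$ vertices active for $\{a_i,a_{i+1},\ldots\}$. We say that these vertices {\em threaten} $a_i$.

For each anchor $u$ with two loose options, choose $s(u)$ among them uniformly and independently. For each critical vertex that threatens all the options it lists, consider the event that all $13$ are chosen. It has probability $2^{-13}$, and shares an anchor with at most $13\cdot2\cdot52=1352$ other events. As $4\cdot1352<2^{13}$, the local lemma gives a choice avoiding all these events. Every critical vertex $v$ then lists an option that is not a root or is not threatened by $v$. Take as the parent of $v$ a paired flank of that option adjacent to $v$.

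Given $S$, let $a_i$ be its first member. Suppose that a flank of $a_i$ is the parent of a vertex $v$ active for $S$. Then $v$ lists $a_i$ and is active for $\{a_i,a_{i+1},\ldots\}\supseteq S$. So $v$ threatens the root $a_i$, contrary to the choice of its parent.
\endpf

The forest $F$ is now defined. Its set $X$ of roots is sparse, and $Q$ avoids $X\cup\partial X$. Let $D\neq C$ be a circuit of $C\cup M\cup F$ through $e$ such that $R=V(C)\setminus V(D)$ is contained in $X$.

\begin{lemma}\label{shape}
The set $R$ is nonempty and consists of options. The circuit $D$ has one outer edge at each flank of a member of $R$, and no other outer edge. Each of its $|R|$ outer vertices is of one of two kinds:
\begin{description}
\item[i)] an anchor $u$, lying on $D$ between two unpaired flanks whose home is $u$;
\item[ii)] a critical vertex $v$, lying on $D$ between $p(v)$ and the parent of $v$, which is a paired flank.
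\end{description}
\end{lemma}

\pf
Lemma~\ref{count}~i) applies. If $R=\emptyset$, then $D$ has no outer vertex, contrary to Lemma~\ref{chords}~iii).

Suppose that $r\in R\cap X_0$. The vertex $r^+$ is not in $B\cup Q$ and has no child, so $D$ uses the edge from $r^+$ to its parent $v$. This edge is not double, so $v$ is reserved for $r^+$. The other children of $v$ are joined to it by double edges, so $D$ continues to the parent $s(v)$ or $t(v)$ of $v$. That vertex is outside $Q\cup\partial Q\cup\partial X$, so $D$ also contains its two edges on $C$, which is impossible.

Thus $R$ consists of options, and $\partial R$ avoids $B\cup Q$. By Lemma~\ref{count}~ii), the outer edges of $D$ are as stated. An outer vertex of $D$ is therefore joined to two flanks by edges of $F$ that are not double. A reserved vertex has no such edge, and a relay has at most one by Lemma~\ref{options}~ii). The rules defining $F$ leave only i) and ii).
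\endpf

We can now apply parity. Working from the leaves of $F$ to its roots, add edges of $F$ to $C\cup M$ so that all vertices of $V(C)\setminus X$ have odd degree and all outer vertices have even degree. The vertices of $B$ already have odd degree by Lemma~\ref{chords}~ii). Call the resulting spanning subgraph $H$. We consider two kinds of edge sets, called {\em switches}:
\begin{itemize}
\item For each anchor $u$, the single edge $us(u)$.
\item For each paired flank $z$ of a root $r$, the edge set of the trail
$$r,\ z,\ v,\ z',\ \alpha(z),\ s(\alpha(z)),$$
where $v$ is the relay of $z$ and $z'$ is its partner.
\end{itemize}
For a set $J$ of switches, let $H_J$ be obtained from $H$ by taking the symmetric difference with each member of $J$. No switch contains $e$, and every switch has even degree at each vertex of $V(C)\setminus X$. So $H_J$ contains $e$, and these vertices have odd degree in it.

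Say that $J$ {\em accepts} a circuit if this circuit lies in $H_J$ and contains $e$ and all the vertices of odd degree of $H_J$. By Theorem~\ref{parity}, each $J$ accepts an even number of circuits. The circuit $C$ is accepted by $J=\emptyset$ and by no other set. Indeed, the switches of the second kind remove distinct edges of $C$, and those of the first kind give odd degree to distinct outer vertices. Consequently some circuit $D\neq C$ is accepted by an odd number of sets $J$. Lemma~\ref{shape} applies to $D$ and $R=V(C)\setminus V(D)$.

Consider the switches of the anchors on $D$ and those of the paired flanks of the members of $R$. By Lemma~\ref{shape}, there is one for each outer vertex of $D$, so there are exactly $|R|$ of them. By the same lemma, none of them contains an edge of $D$. All their vertices of odd degree lie in $V(D)\cup R$.

Associate with each of these switches the vector of $\mathbb F_2^R$ that records its degrees on $R$. These vectors are linearly independent. For if those of a nonempty set $J_0$ of switches had sum zero, then $J\mapsto J\mathbin{\triangle}J_0$ would be an involution without fixed points on the sets accepting $D$. The vectors therefore span $\mathbb F_2^R$, and every $r\in R$ has odd degree in one of these switches.

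Let $S$ be the set of loose options in $R$, and put $f(r)=\sum_{a\in S}\omega(a,r)$. We claim that $f(r)\geq\frac12$ for all $r\in R$. This is clear if $r\in S$. A fixed option $r\in R$ has no paired flank, so the previous paragraph leaves two cases:
\begin{itemize}
\item $r=s(\alpha(z))$ for a paired flank $z$ of a member of $S$. Then there is an arc from $S$ to $r$, and $f(r)\geq\frac12$.
\item $r=s(u)$ for an anchor $u$ on $D$. The two neighbours of $u$ on $D$ are flanks of options $r',r''\in R$, possibly equal, and they give two arcs entering $r$. Hence $f(r)\geq\frac12(f(r')+f(r''))$.
\end{itemize}
Suppose that the minimum of $f$ on $R$ is less than $\frac12$, and let $R_1$ be the set on which it is attained. Each $r\in R_1$ falls under the second case, with $r',r''\in R_1$. The anchors of the members of $R_1$ are thus adjacent on $D$ to $2|R_1|$ distinct vertices of $\partial R_1$, that is, to all of them. This contradicts Lemma~\ref{easy}~iii), and the claim follows.

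Since $R$ is nonempty, the claim shows that $S$ is nonempty. It also shows that every critical vertex on $D$ is active for $S$. But every member of $S$ has a paired flank, and by Lemma~\ref{shape} this flank is the parent of a critical vertex on $D$. This contradicts Lemma~\ref{order}, so $|B|\geq(1-\varepsilon)k$.
\endpf

\end{document}
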